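# A short proof of bifurcation for the overdetermined capillary problem in a strip

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lian and Sicbaldi proved that a liquid can rise to a constant height, with constant contact angle, between two periodically curved vertical plates. We give a short proof of their theorem. A suitable choice of unknowns lets us read off the linearized problem without transforming the mean curvature operator. The critical period, the simplicity of the kernel and transversality then follow from the Wronskian identity for one ordinary differential equation. As a by-product we obtain a sharp lower bound for the critical period.

## 1. Introduction

Fix $b,\kappa>0$ and $\alpha\in(0,1)$, and write $\mathbb T=\mathbb R/\mathbb Z$. The overdetermined capillary problem in a domain $\Omega\subset\mathbb R^2$ with outer unit normal $\nu$ is

$$
E(u):=\operatorname{div}\frac{\nabla u}{\sqrt{1+|\nabla u|^2}}-bu=0\ \text{ in }\Omega,\qquad \partial_\nu u=\kappa,\quad u=c\ \text{ on }\partial\Omega. \tag{1}
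$$

For $v:\mathbb T\to(-1,1)$ and $T>0$, let
$$\Omega_{v,T}=\{(x,t)\in\mathbb R^2:\ |x|<1+v(t/T)\}.$$

**Theorem 1** (Lian–Sicbaldi [7, Theorem 1.1]). *There exist $T_*>0$, $\varepsilon>0$ and a continuous curve*
$$(-\varepsilon,\varepsilon)\ni\eta\longmapsto (v_\eta,T_\eta,c_\eta)\in C^{2,\alpha}(\mathbb T)\times(0,\infty)\times(0,\infty),\qquad T_0=T_*,$$
*with the following properties. Each $v_\eta$ is even and has mean zero, and $v_\eta=0$ if and only if $\eta=0$. Problem (1) with $\Omega=\Omega_{v_\eta,T_\eta}$ and $c=c_\eta$ has a solution $u_\eta\in C^{2,\alpha}(\overline\Omega)$ that is $T_\eta$-periodic in $t$, and hence bounded.*

Physically, the liquid between the plates $x=\pm(1+v_\eta(t/T_\eta))$ meets them at the angle $\operatorname{arccot}\kappa$ and at the uniform height $c_\eta$. (In [7] the left plate is printed as $x=-1+v_\eta$. This is a sign misprint: the domain there, as here, has left boundary $x=-1-v_\eta$.)

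### Previous work

By Serrin's theorem [10], a smooth bounded domain on which (1) is solvable is a disk. For the Laplacian, periodic domains bifurcating from cylinders and strips were constructed by Sicbaldi [11], Schlenk–Sicbaldi [9], Fall–Minlend–Weth [3] and Ruiz–Sicbaldi–Wu [8]. Those results do not cover the quasilinear problem (1). The only proof of Theorem 1 that I know of is the original one in [7].

### What is new

The contribution of this note is a simpler proof of the full theorem. It quotes linear Schauder theory and the Crandall–Rabinowitz theorem, both of which [7] also uses. It uses no result of [7], and the other main steps of that paper are removed or replaced as follows.

| In [7] | Here |
|---|---|
| Existence theory for the nonlinear capillary problem, and smooth dependence on the domain (Proposition 3.1) | Not needed |
| Explicit transformation of the mean curvature operator, and its shape derivative (§§3–4) | Not needed, by the ansatz (5) |
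| Construction and self-adjointness of a nonlocal boundary operator (§4) | Not needed |
| Two variational eigenvalue problems (§5) | The Wronskian formula (4) |
| Transversality through an auxiliary Neumann problem and Hopf's lemma (§6) | One more Wronskian |

Formula (4) also determines $T_*$ through the unique zero of an increasing function of one variable. This gives the sharp bound $T_*>5.23\ldots$ for all $b$ and $\kappa$ (Proposition 2), which is not in [7].

The ingredients have precedents for the Laplacian. The extension of the trivial solution beyond its domain is used to compute a linearization in [3]. The bifurcation theorem is applied directly to the boundary value problem in [4], and also by Basulto and Kamburov [1], who use an ansatz like (5) and then eliminate the boundary unknown. A Wronskian of Bessel functions locates the bifurcation points in Wheeler [12]. The parametrization in Step 1 is classical; see [5] for background.

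### The two quoted theorems

**(A) Schauder theory** [6, Theorem 6.31]. Let $G\subset\mathbb R^2$ be a smooth bounded domain. Let $P$ be a linear, second order, uniformly elliptic operator with smooth coefficients on $\overline G$ and nonpositive zeroth order coefficient. Let $\beta$ be a smooth, strictly outward vector field on $\partial G$. Then for all $f\in C^{0,\alpha}(\overline G)$ and $g\in C^{1,\alpha}(\partial G)$, the problem
$$P\psi=f\ \text{ in }G,\qquad \beta\cdot\nabla\psi+\psi=g\ \text{ on }\partial G$$
has a unique solution in $C^{2,\alpha}(\overline G)$.

We apply this on $S=[-1,1]\times\mathbb T$, which is diffeomorphic to a closed annulus.

**(B) Crandall–Rabinowitz** [2, Theorem 1.7]. Let $X,Y$ be Banach spaces. Let $F$ be a $C^2$ map from a neighbourhood of $(0,T_*)\in X\times\mathbb R$ to $Y$ with $F(0,T)=0$, and put $L_T=D_\xi F(\xi,T)|_{\xi=0}$. Suppose that

- $L_{T_*}$ is Fredholm of index zero;
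- $\ker L_{T_*}=\mathbb R\xi_*$ with $\xi_*\neq0$;
- $\partial_TL_T|_{T=T_*}\,\xi_*$ is not in the range of $L_{T_*}$.

Then there is a continuous curve $(\xi_\eta,T_\eta)$, $|\eta|<\varepsilon$, of zeros of $F$ with $(\xi_0,T_0)=(0,T_*)$ and $\xi_\eta=\eta\xi_*+o(\eta)$.

## 2. Proof of Theorem 1

### Step 1. The solution between flat plates

For $d>0$ and $|\vartheta|<\pi/2$, set
$$z(\vartheta)=\sqrt{d^2+\tfrac2b(1-\cos\vartheta)},\qquad x(\vartheta)=\int_0^\vartheta\frac{\cos\tau}{b\,z(\tau)}\,d\tau .$$
Along this curve, $dz/dx=\tan\vartheta$ and $d(\sin\vartheta)/dx=bz$. Since $d^2\le z^2\le d^2+\vartheta^2/b$, the number $x(\arctan\kappa)$ decreases continuously from $\infty$ to $0$ as $d$ runs through $(0,\infty)$. Fix $d$ so that it equals $1$.

The curve is then the graph $z=\Phi(x)$ of a smooth even function $\Phi\geq d$. Its domain contains $[-1-\delta,1+\delta]$ for some $\delta\in(0,1)$. With
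$$p=(1+\Phi'^2)^{-3/2},\qquad q=(1+\Phi'^2)^{-1/2},$$
we have
$$p\Phi''=(q\Phi')'=b\Phi,\qquad \Phi(0)=d,\qquad \Phi'(1)=\kappa,\qquad \Phi'>0\ \text{ on }(0,1]. \tag{2}$$
In particular, $E(\Phi)=0$ on the wider strip $|x|\le1+\delta$.

### Step 2. A Wronskian determines the period

For $\mu\ge0$, write
$$\ell_\mu f=(pf')'-(b+\mu q)f,\qquad [f,g]=p\,(f'g-fg').$$
Then
$$[f,g]'=g\,\ell_\mu f-f\,\ell_\mu g. \tag{3}$$

Let $h_\mu$ solve $\ell_\mu h_\mu=0$ with $h_\mu(0)=1$ and $h_\mu'(0)=0$. It is even, and on $[0,1]$ it is given by the Picard series
$$h_\mu=\sum_{n\ge0}K_\mu^n1,\qquad (K_\mu f)(y)=\int_0^y\frac1{p(r)}\int_0^r\big(b+\mu q(\sigma)\big)f(\sigma)\,d\sigma\,dr.$$
The series converges uniformly for bounded $\mu$, and its terms are nonnegative and nondecreasing in $\mu$. Hence on $[0,1]$ we have $h_\mu\ge1$, and $h_\mu$ is continuous and nondecreasing in $\mu$. Also $h_\mu'(1)>0$, because $(ph_\mu')'>0$.

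Differentiating (2) gives $\ell_\mu\Phi'=-\mu q\Phi'$. Moreover $[h_\mu,\Phi'](0)=-bd$. So (3) yields
$$\boxed{\,D(\mu):=[h_\mu,\Phi'](1)=\mu\int_0^1q\,\Phi'\,h_\mu\,dy-bd.\,} \tag{4}$$
The integral is positive, continuous and nondecreasing in $\mu$. Thus $D$ increases strictly from $-bd$ to $+\infty$, and it has exactly one zero $\mu_*>0$. Define
$$T_*=2\pi/\sqrt{\mu_*},\qquad h=h_{\mu_*}.$$

### Step 3. The equation and its linearization

Let the subscript $e$ mean "even in each variable", and put
$$X=\Big\{(\psi,v,a)\in C_e^{2,\alpha}(S)\times C_e^{2,\alpha}(\mathbb T)\times\mathbb R:\ \int_0^1v=0\Big\},$$
$$Y=C_e^{0,\alpha}(S)\times C_e^{1,\alpha}(\mathbb T)\times C_e^{2,\alpha}(\mathbb T).$$
Given $T>0$ and $(\psi,v,a)\in X$ with $\|v\|_\infty<\delta$, use the coordinates $x=(1+v(s))y$, $t=Ts$ on $\overline{\Omega_{v,T}}$, and set
$$u(x,t)=\Phi(x)+\psi(y,s). \tag{5}$$
The point is that $\Phi$ is evaluated at $x$ and not at $y$, so that it solves the differential equation for every $v$. Define, as functions of $(y,s)$,
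$$F(\psi,v,a;T)=\Big(E(u),\ \ (\partial_\nu u-\kappa)\big|_{y=1},\ \ (u-\Phi(1)-a)\big|_{y=1}\Big).$$
Clearly $F(0;T)=0$. By reflection symmetry, $F$ takes values in $Y$, and each zero of $F$ gives a $T$-periodic solution of (1) in $\Omega_{v,T}$ with $c=\Phi(1)+a$.

By the chain rule, the three entries of $F$ are fixed $C^\infty$ functions of $y,T,a$ and of the derivatives of $\psi$ and $v$ of order at most $2$, $1$ and $0$, respectively. Substitution into a $C^\infty$ function is a smooth operation on Hölder spaces, by Taylor's formula and the Banach algebra property. So $F$ is smooth.

Its derivative $L_T$ at $0\in X$ can therefore be found on two complementary subspaces separately.

- If $v=0$ and $a=0$, the domain does not move. We only need the derivative of $\zeta\mapsto\zeta/\sqrt{1+|\zeta|^2}$ at $\zeta=(\Phi',0)$, which is $\operatorname{diag}(p,q)$.
- If $\psi=0$, then $u=\Phi$, and so
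$$F(0,v,a;T)=\Big(0,\ \ \frac{\Phi'(1+v)}{\sqrt{1+v'^2/T^2}}-\kappa,\ \ \Phi(1+v)-\Phi(1)-a\Big).$$

Adding the two derivatives gives
$$L_T(\psi,v,a)=\Big((p\psi_y)_y+T^{-2}q\,\psi_{ss}-b\psi,\ \ \psi_y(1,\cdot)+\Phi''(1)v,\ \ \psi(1,\cdot)+\Phi'(1)v-a\Big), \tag{6}$$
where $p$ and $q$ are evaluated at $y$.

### Step 4. The hypotheses of (B)

**Index zero.** Replace the middle entry of (6) by $(\psi_y+\psi)(1,\cdot)$. This changes $L_T$ by a compact operator, since $C^{2,\alpha}(\mathbb T)$ embeds compactly in $C^{1,\alpha}(\mathbb T)$.

The new operator is bijective. Indeed, by (A), with the same data on both boundary circles, its first two entries can be prescribed arbitrarily and determine $\psi$. This $\psi$ is even by uniqueness. The last entry then prescribes $\kappa v-a$, whose mean determines $a$ and whose mean-zero part determines $v$. Hence $L_T$ is Fredholm of index zero.

**Kernel.** Write $\psi_k(y)=\int_0^1\psi(y,s)\cos(2\pi ks)\,ds$, and define $v_k$ likewise. Evenness gives $\psi_k'(0)=0$. If the last two entries of (6) vanish, then, since $v$ has mean zero,
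$$(\psi_0,\psi_0')(1)=(a,0),\qquad (\psi_k,\psi_k')(1)=-v_k\,(\Phi',\Phi'')(1)\quad(k\ge1). \tag{7}$$

Suppose that $L_{T_*}(\psi,v,a)=0$. The first entry gives $\ell_{k^2\mu_*}\psi_k=0$, so $\psi_k=A_kh_{k^2\mu_*}$ for some constants $A_k$. Now apply (7).

- For $k=0$, the inequality $h_0'(1)>0$ forces $A_0=0$, and then $a=0$.
- For $k\ge1$, (7) is equivalent to $A_kD(k^2\mu_*)=0$ together with $v_k=-\psi_k(1)/\kappa$. Since $\mu_*$ is the only zero of $D$, we get $A_k=v_k=0$ for $k\geq2$, while $A_1$ is free.

An even continuous function is determined by its cosine coefficients. The kernel is therefore spanned by
$$\xi_*=\Big(-\kappa\,\frac{h(y)}{h(1)}\cos2\pi s,\ \ \cos2\pi s,\ \ 0\Big).$$

**Transversality.** By (6), $\partial_TL_T|_{T=T_*}\xi_*$ is a nonzero multiple of $(qh\cos2\pi s,0,0)$. Suppose that this last vector equals $L_{T_*}(\psi,v,a)$. Then $\ell_{\mu_*}\psi_1=\frac12qh$, and (7) holds.

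The Wronskian $[\psi_1,h]$ vanishes at $0$ by evenness. It also vanishes at $1$, where both $(\psi_1,\psi_1')$ and $(h,h')$ are multiples of $(\Phi',\Phi'')$, by (7) and by $D(\mu_*)=0$. Integrating (3) gives $0=\frac12\int_0^1qh^2\,dy$, a contradiction.

**Conclusion.** Theorem (B) gives a continuous curve of zeros $(\psi_\eta,v_\eta,a_\eta;T_\eta)$ of $F$ that passes through $(0;T_*)$ at $\eta=0$, with
$$v_\eta=\eta\cos2\pi s+o(\eta)\quad\text{in }C^{2,\alpha}(\mathbb T).$$
Each $v_\eta$ is even and has mean zero, by the definition of $X$. After shrinking $\varepsilon$, we have $v_\eta\neq0$ for $\eta\ne0$, and $c_\eta:=\Phi(1)+a_\eta>0$. Formula (5) gives the required periodic solution $u_\eta$. $\qquad\blacksquare$

## 3. A by-product: a sharp bound for the period

This section is not needed for Theorem 1. Let $\omega_0=1.199\ldots$ be the positive root of $\omega\tanh\omega=1$. By [3], after rescaling, $2\pi/\omega_0=5.23\ldots$ is the bifurcation period for Serrin's torsion problem in the strip $|x|<1$.

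**Proposition 2.** *The period $T_*$ defined in Step 2 satisfies $T_*>2\pi/\omega_0$ for all $b,\kappa>0$. Moreover, $T_*\to2\pi/\omega_0$ as $(b,\kappa)\to(0,0)$.*

*Proof.* By (2), $q\Phi'(y)=b\int_0^y\Phi>bd\,y$ for $0<y\le1$. Since $\Phi'$ is increasing, $q(\sigma)\ge q(r)\ge p(r)$ for $0\le\sigma\le r\le1$. Comparing the Picard series term by term with the series for $\cosh$ therefore gives $h_{\omega^2}(y)\ge\cosh\omega y$. For $\omega>0$, formula (4) now yields
$$\frac{D(\omega^2)}{bd}>\omega^2\int_0^1y\cosh\omega y\,dy-1=\omega\sinh\omega-\cosh\omega. \tag{8}$$
The right side vanishes at $\omega_0$. Hence $\mu_*<\omega_0^2$, that is, $T_*>2\pi/\omega_0$.

Now let $(b,\kappa)\to(0,0)$ with $\omega$ fixed. Since $0\le\Phi'\le\kappa$ on $[0,1]$, we have $p,q\to1$ uniformly there. The Picard series then shows that $h_{\omega^2}\to\cosh\omega y$ uniformly. Also $\Phi/d\to1$ uniformly, because $\Phi/d$ solves $f''=(b/p)f$ with $f(0)=1$ and $f'(0)=0$. Thus $q\Phi'/(bd)\to y$, and the left side of (8) tends to the right side.

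For $\omega<\omega_0$ this limit is negative, so eventually $\mu_*>\omega^2$. Hence $\mu_*\to\omega_0^2$. $\qquad\blacksquare$
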